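\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\zb}{\bar z}

\begin{document}
\title{Amplitude bound and universal breaking for the dispersionless Veselov-Novikov hierarchy.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Cauchy problem for the dispersionless Veselov-Novikov hierarchy is studied for refractive indices which tend to a constant at infinity. It is proved that, as long as the solution is smooth, the index obeys an explicit upper bound fixed by the initial datum and common to all the flows. It is then proved that, under each nonlinear flow, every smooth short-range index other than the constant one breaks at a finite distance. No assumption is made on the size, the sign or the symmetry of the perturbation. The singularity is a gradient catastrophe at bounded amplitude.

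PACS numbers: 02.30.Ik, 42.15.Dp \\
Key words: Nonlinear Optics, Integrable Systems, Wave Breaking.
\end{abstract}

\section{Introduction.}
Geometrical optics is a natural source of dispersionless integrable equations. Konopelchenko and Moro \cite{KM} found that, in Cole-Cole media which vary slowly along one axis, the plane eikonal equation is accompanied by an equation for its deformation along that axis. Deformations polynomial in the gradient of the phase lead to the dispersionless Veselov-Novikov (dVN) equation \cite{Krichever,KMA} and its hierarchy. They showed that these flows preserve the total squared refractive index and admit a quasiclassical $\bar\partial$-dressing. Later work has dealt with reductions, hydrodynamic chains, symmetries, conservation laws and exact solutions (see e.g. \cite{BKM,Pavlov,MC,VBP}).

These results do not say for which indices the deformation continues along the whole axis. For the dispersionless Kadomtsev-Petviashvili and Toda equations, breaking has been described by formal asymptotics \cite{MS,MS2} and numerically \cite{GKE}. For quasilinear wave equations and compressible flows there are blow-up theorems for small data (see \cite{Alinhac} and the recent \cite{KWYY}). Their methods use a finite speed of propagation, which the nonlocal dVN flows do not have. We have not found in the literature a breaking theorem or a large-data amplitude bound for these flows.

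In the present paper we answer the question for all short-range data and all flows. Let $u=n^2$ be the squared index, normalized to $1$ at infinity, and let $m$ be the $L^1$ norm of the Fourier transform of $u_0-1$. We will show that
\[
n\le\sqrt{1+m}+\sqrt m
\]
as long as the solution is smooth (Theorem~\ref{t1}). We will then show that $u\equiv1$ is the only short-range datum for which it stays smooth forever (Theorem~\ref{t2}). The perturbation may be large or small, positive, negative or of changing sign.

The bound comes from the Schwarz lemma, applied to complex plane waves in the spectral parameter. The breaking comes from real light rays. If the solution is global, most rays stay straight on a large scale and drift with a known velocity. They act as barriers for all other rays and forbid deflections of one sign. Liouville's theorem then forbids all deflections, and a medium which deflects no ray is homogeneous.

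Several ideas are borrowed. The formal series of section 2 belong to the usual Lax formalism \cite{TT,Pavlov}. The domain $|p|\ge n$ of section 3, with its complex structure, is essentially the transport twistor space of \cite{BP}; for complex eikonals see \cite{Magnanini}. Section 5 uses a relative entropy estimate in the spirit of \cite{Dafermos}. The stability of crossings of geodesics is familiar from \cite{Angenent}. The last step is Hopf's argument \cite{Hopf}, and related rigidity theorems are in \cite{GMT,Wen}.

The paper is organized as follows. Section 2 sets up the hierarchy and its local theory. The amplitude bound is proved in section 3, and a positive integral of motion is obtained in section 4. Section 5 describes the motion of light rays. The breaking theorem is proved in section 6. Examples are given in section 7.

\section{dVN hierarchy for localized refractive indices.}
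We write $t$ for the slow coordinate ($\xi$ in \cite{KM}), identify $x\in\mathbb R^2$ with $z=x_1+ix_2$, and absorb a constant factor into the phase $S$. The deformations in question are
\begin{equation}\label{def}
S_zS_{\zb}=u,\qquad S_t=\varphi(z,t,S_z),\qquad \varphi=P(p)+\bar P(u/p),
\end{equation}
where $P=\sum_{j=1,3,\dots,N}v_j(z,t)p^j$ and $\bar P$ has the conjugate coefficients. Throughout, $N=2\ell+1\ge3$ and $u=n^2>0$. The functions $w=u-1$ and $v_j-c_j$ belong to $H^\infty=\bigcap_sH^s(\mathbb R^2)$. The complex constants $c_j$, with $c_N\ne0$, label the flow.

The compatibility condition of (\ref{def}) is
\begin{equation}\label{comp}
u_t=X\varphi,\qquad X=\frac up\,\partial_z+p\,\partial_{\zb}+u_z\partial_p .
\end{equation}
Since
\begin{equation}\label{mono}
X(vp^j)=v_{\zb}\,p^{j+1}+(uv_z+ju_zv)\,p^{j-1},
\end{equation}
it is equivalent to the relations
\begin{equation}\label{rec}
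\partial_{\zb}v_N=0,\qquad \partial_{\zb}v_{j-2}=-u\,\partial_zv_j-ju_zv_j\quad(j\ge3)
\end{equation}
together with
\begin{equation}\label{flow}
u_t=(uv_1)_z+(u\bar v_1)_{\zb}.
\end{equation}
For given $u$ and $c_j$ the system (\ref{rec}) has at most one solution in our class, because $\partial_{\zb}$ is injective on $H^\infty$.

To construct it, let $B=\partial_{\zb}^{-1}\partial_z$. This is an even Fourier multiplier of degree zero and modulus one. Define a formal series by
\begin{equation}\label{series}
p=\lambda(1+a),\qquad a=\sum_{k\ge1}a_k\lambda^{-2k},\qquad \lambda^2a=B\Big[\frac{w-a}{1+a}\Big].
\end{equation}
Thus $a_1=Bw$, and $a_k$ is $B$ applied to a polynomial in $w,a_1,\dots,a_{k-1}$ without constant term. In particular $a_k\in H^\infty$. By construction $p_{\zb}=(u/p)_z$, so the inverse series $\Lambda=p-a_1/p+\dots$ obeys $X\Lambda=0$.

Let $P$ be the polynomial part of $\sum c_j\Lambda^j$. By (\ref{mono}), $X$ sends this part to non-negative powers of $p$ and the remainder to non-positive powers. So $XP$ does not depend on $p$, which is (\ref{rec}). Each $v_j-c_j$ is a polynomial in $a_1,\dots,a_\ell$ without constant term. The dVN equation corresponds to $N=3$, $c_3=1$, $c_1=0$, for which $v_1=-3Bw$.

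We shall use the complex vector fields
\[
L=p^{-1}X,\qquad M=\partial_t-\varphi_p\partial_z+\varphi_z\partial_p .
\]
Up to $\partial_{\zb}$ and $\partial_t$, they are Hamiltonian in $(z,p)$ with the Hamiltonians $u/p$ and $\varphi$. Their commutator has the Hamiltonian $L\varphi-u_t/p$, so $[L,M]=0$ on solutions. Hence $L(M\Lambda)=0$. The series $M\Lambda$ has coefficients in $H^\infty$, and by (\ref{mono}) its leading coefficient is holomorphic in $z$, hence zero. Therefore
\begin{equation}\label{lax}
L\Lambda=M\Lambda=0 .
\end{equation}

\begin{lemma}\label{l1}
Let $u_0>0$ and $u_0-1\in H^\infty$. Then (\ref{flow}) has a unique maximal solution with $w\in C^\infty([0,T_*);H^\infty)$, and $\inf u>0$ on compact intervals of $t$. If $T_*<\infty$ and $u,a_1,\dots,a_\ell$ stay bounded, then
\begin{equation}\label{crit}
\int_0^{T_*}\Gamma\,dt=\infty,\qquad \Gamma=\|\nabla u\|_\infty+\sum_{k\le\ell}\|\nabla a_k\|_\infty .
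\end{equation}
For $N=3$ one can replace $\Gamma$ by $\|\nabla u\|_\infty$.
\end{lemma}

\begin{proof}
Put $y=(w,a_1,\dots,a_\ell)$ and let $s\ge3$ be an integer. Constants may depend on $s$ and $\|y\|_\infty$. The Moser inequalities give $\|y\|_{H^s}\le C\|w\|_{H^s}$. Differentiating the recursion for $a_k$, we get for $|\alpha|\le s$
\[
\partial^\alpha(uv_1-c_1)=A\,\partial^\alpha w+r,\qquad \|\nabla r\|_2\le C\Gamma\|w\|_{H^s}.
\]
Here $A$ is a finite sum of operators $g_0Bg_1\cdots Bg_i$, with $g_0,\dots,g_i$ polynomial in $y$. Each term of $r$ contains a product of at least two derivatives of $y$, and the bound follows from the Gagliardo-Nirenberg inequalities.

Let $D_i=\partial_zB^i$. By Calder\'on's theorem \cite{Calderon}, a smooth multiplier $D$ homogeneous of degree one satisfies $\|[D,g]\|_{L^2\to L^2}\le C\|\nabla g\|_\infty$. So $\partial_zA$ is a sum of operators $gD_i$, up to an operator of norm at most $C\Gamma$. The symbol of $D_i$ is odd, whence $2\int fgD_if=-\int f[D_i,g]f$ for real $f$. Thus
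\begin{equation}\label{energy}
\frac d{dt}\|w\|_{H^s}^2\le C\Gamma\|w\|_{H^s}^2 .
\end{equation}
For two solutions, the difference of the products $uv_1$ is an operator of the type $A$ applied to the difference of the $w$'s. This gives an $L^2$ estimate for the difference, and uniqueness. The estimates are uniform for the Friedrichs regularization of (\ref{flow}), and $y$ and $\Gamma$ are controlled by $\|w\|_{H^3}$. Existence and (\ref{crit}) follow in the standard way \cite{Taylor}. Positivity persists because (\ref{flow}) is a continuity equation with a Lipschitz velocity. For $N=3$ one inserts into (\ref{energy}) the inequality of Beale-Kato-Majda type \cite{Taylor}
\[
\|\nabla Bw\|_\infty\le C\big(1+\|w\|_\infty+\|\nabla w\|_\infty\log(e+\|w\|_{H^3})\big).\qedhere
\]
\end{proof}

\section{Complex plane waves and the amplitude bound.}
For $f=\int e^{ik\cdot x}\hat f(k)\,dk$ let $\|f\|_{\mathcal A}=\int|\hat f|\,dk$. This is a Banach algebra norm which dominates $\|f\|_\infty$, is finite on $H^2$, and is preserved by $B$. Put
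\[
m(t)=\|w(t)\|_{\mathcal A},\qquad R(t)=\sqrt{1+m(t)}+\sqrt{m(t)} .
\]

\begin{lemma}\label{l2}
For $|\lambda|>R(t)$ the series (\ref{series}) converges to a smooth function $p(z,t;\lambda)$. It is holomorphic and injective in $\lambda$, and
\[
p_{\zb}=(u/p)_z,\qquad |p|\ge n|\lambda|/R(t),\qquad |p-\lambda|\le\sqrt{m(t)}\,R(t)/|\lambda| .
\]
\end{lemma}

\begin{proof}
We omit $t$ and put $r=\sqrt m/R$. Then $1-r=\sqrt{1+m}/R$ and $(m+r)/(1-r)=R^2r$. So the map $a\mapsto\lambda^{-2}B[(1+w)/(1+a)-1]$ preserves the ball $\|a\|_{\mathcal A}\le r$. Its Lipschitz constant there is at most $|\lambda|^{-2}(1+m)/(1-r)^2=R^2/|\lambda|^2<1$. The fixed point is analytic in $(w,\lambda^{-2})$ and commutes with translations, so it is smooth in $(z,t)$. The two inequalities follow from $\|a\|_{\mathcal A}\le rR^2/|\lambda|^2$ and $n\le\sqrt{1+m}$.

Let $p,p'$ correspond to $\lambda\ne\lambda'$. Put $h=(p-p')/(\lambda-\lambda')$ and $\beta=u/(pp')$, so that $\sup|\beta|<1$. The form $h\,dz-\beta h\,d\zb$ is closed. Its primitive $f$ obeys the Beltrami equation $f_{\zb}=-\beta f_z$, and $f=z-\zb/(\lambda\lambda')+o(|z|)$. By the Stoilow factorization, a proper solution of degree one is a homeomorphism. When the coefficient is smooth, such a homeomorphism has a non-vanishing Jacobian \cite{AIM}. Thus $h=f_z$ has no zeros.
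\end{proof}

The function $p$ is $S_z$ for a complex plane wave, the analogue of the dressed phase of \cite{KM} outside the ring. The radius $R(t)$ may grow without bound as the solution steepens. We will see that the domain of analyticity nevertheless does not shrink.

\begin{lemma}\label{l3}
On the set $\{(z,t,p):|p|\ge n\}$ there is a smooth real vector field
\[
Y=M+\bar WL+\bar\Pi\,\partial_{\bar p}
\]
which is tangent to the boundary $|p|=n$. Its components are bounded when $t$ and $p$ range over compact sets.
\end{lemma}

\begin{proof}
Put $\beta=u/p^2$. The field $Y$ is real if and only if $W-\beta\bar W=-\varphi_p$ and $\Pi=\varphi_z+\bar Wu_z/p$. In this case $W$ and $\Pi$ are its $z$ and $p$ components. For $|p|>n$ we get
\begin{equation}\label{W}
W=-\frac{\varphi_p+\beta\,\overline{\varphi_p}}{1-|\beta|^2}.
\end{equation}
The function $\varphi$ is real on $|p|=n$. Differentiating this fact in $\arg p$ and in $z$, one finds there
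\[
\overline{\varphi_p}=-p^2\varphi_p/u,\qquad \overline{\varphi_z}=\varphi_{\zb}+p\varphi_pu_{\zb}/u .
\]
So the numerator in (\ref{W}) vanishes on $|p|=n$, where the denominator has a simple zero. Hence $W$ is smooth up to the boundary and bounded as stated. On the boundary $\beta=\bar p/p$, and the same two identities give
\[
Y(|p|^2-u)=2\re(\bar p\varphi_z+u_z\varphi_p)-u_t=X\varphi-u_t=0 .\qedhere
\]
\end{proof}

Lemmas \ref{l2} and \ref{l3} lead to the following theorem.

\begin{theorem}\label{t1}
Let $u$ be the solution of Lemma \ref{l1}, and let $R=R(0)$. For all $z$ and $0\le t<T_*$, the function $p(z,t;\cdot)$ extends to a univalent function on $|\lambda|>R$ with $|p|>n$. Consequently
\begin{equation}\label{bound}
n(z,t)\le R,\qquad |a_k(z,t)|\le R^{2k}\quad(k\ge1).
\end{equation}
\end{theorem}

\begin{proof}
Fix $T<T_*$. By Lemma \ref{l2} there is $C_T$ such that, for $|p|\ge C_T$ and $t\le T$, the series $\Lambda$ converges and $|\Lambda-p|\le1$. By (\ref{lax}), $Y\Lambda=0$ there. So a trajectory of $Y$ on which $|p|\ge C_T+3$ at some moment remains in this region on $[0,T]$, and $|p|$ changes along it by at most $2$. In particular no trajectory escapes. The flow $\Phi_t$ of $Y$ is therefore a diffeomorphism from $\{|p|\ge n(z,0)\}$ onto $\{|p|\ge n(z,t)\}$ which preserves the interior.

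Let $U_0$ be the open set of the points $(z,p(z,0;\lambda))$ with $|\lambda|>R$. On it the inverse function $\Lambda_0=\lambda$ is well defined, and it is annihilated by $L$ and $\partial_{\bar p}$. Define $\tilde\Lambda=\Lambda_0\circ\Phi_t^{-1}$ on $U_t=\Phi_t(U_0)$. It coincides with $\Lambda$ when either $|p|$ or $|\tilde\Lambda|$ is large.

The fields $L,M,\partial_{\bar p}$ commute. So $[L,Y]$ and $[\partial_{\bar p},Y]$ are combinations of $L$ and $\partial_{\bar p}$. Since $Y\tilde\Lambda=0$, the pair $(L\tilde\Lambda,\partial_{\bar p}\tilde\Lambda)$ obeys a linear homogeneous system along each trajectory. It vanishes at $t=0$, hence always. Thus $\tilde\Lambda$ is holomorphic in $p$.

Fix $(z,t)$ and let $\Omega=\{p:(z,p)\in U_t\}\cup\{\infty\}$. We claim that
\[
\tilde\Lambda:\ \Omega\to\{|\lambda|>R\}\cup\{\infty\}
\]
is proper. Near $\lambda=\infty$ this is clear. Suppose that $\lambda_i=\tilde\Lambda(p_i)\to\lambda_*$ with $R<|\lambda_*|<\infty$. The $p_i$ are bounded, so we may assume $p_i\to p_*$, where $|p_*|\ge n$. The points $\Phi_t^{-1}(z,p_i)=(z_i,p(z_i,0;\lambda_i))$ converge to $\Phi_t^{-1}(z,p_*)$. This limit has the form $(z_*,p(z_*,0;\lambda_*))$ and so lies in $U_0$. Hence $p_*\in\Omega$, which proves the claim.

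A proper holomorphic map sends each component of $\Omega$ onto the target. The value $\infty$ is taken only at $p=\infty$, and simply. So $\tilde\Lambda$ is a biholomorphism, and its inverse is the required extension.

The function $\zeta\mapsto n/p(z,t;1/\zeta)$ maps $|\zeta|<1/R$ into the unit disc. It vanishes at $0$ and has derivative $n$ there. The Schwarz lemma gives $n\le R$. The area theorem for univalent functions gives $\sum(2k-1)|a_k|^2R^{-4k}\le1$.
\end{proof}

In particular all the coefficients $v_j$ are bounded uniformly on $[0,T_*)$.

\section{A positive integral of motion.}
The integral $\int w\,dx$ found in \cite{KM} does not control a perturbation of changing sign. The next one does. We claim no novelty for it in the cubic case, whose conservation laws are studied in \cite{MC}.

\begin{lemma}\label{l4}
Every flow (\ref{flow}) preserves $\mathcal E=\int(u\log u-u+1)\,dx$. Moreover, with a constant independent of $t\in[0,T_*)$,
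\begin{equation}\label{L2}
\|n-1\|_2+\|w\|_2+\sum_j\|v_j-c_j\|_2\le C .
\end{equation}
\end{lemma}

\begin{proof}
Consider the formal series
\[
G=\Big(\sum c_j\Lambda^j\Big)\log(\Lambda/p)=\sum g_jp^j ,
\]
whose coefficients lie in $H^\infty$. Since $X\Lambda=0$, we have $XG=-(u_z/p)\sum c_j\Lambda^j$. By (\ref{mono}), the terms free of $p$ give $u_zv_1=-(ug_1)_z-(g_{-1})_{\zb}$. Therefore
\[
\frac{d\mathcal E}{dt}=-2\re\int(\log u)_z(uv_1-c_1)\,dx=2\re\int\big[(ug_1+c_1\log u)_z+(g_{-1})_{\zb}\big]dx .
\]
The integrand is in $L^1$ and is the divergence of an $L^2$ field on the plane. Testing it with cut-off functions $\chi(x/r)$, $r\to\infty$, shows that its integral is zero.

Next, $u\log u-u+1-(n-1)^2=2n(n\log n-n+1)\ge0$, so $\|n-1\|_2^2\le\mathcal E$. The other terms of (\ref{L2}) are estimated from (\ref{bound}) and the recursion (\ref{series}), since $B$ is an isometry of $L^2$.
\end{proof}

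\section{Deformation of light rays.}
Let $e(\theta)=(\cos\theta,\sin\theta)$ and $e^\perp(\theta)=e'(\theta)$. Regard $q=\bar p$ as a plane vector and put
\[
\Sigma_t=\{(x,q):q=n(x,t)e(\theta)\},\qquad \pi(x,q)=x .
\]
On $\Sigma_t$ the operator $X$ is the real field $q\cdot\partial_x+\frac12\nabla u\cdot\partial_q$. The light rays are the geodesics of the metric $u|dx|^2$. Their flow $\mathcal G_s$, with $s$ the optical length, is generated by $X/u$, which is the Reeb field of $q\cdot dx$. It preserves the measure $d\mu=u\,dx\,d\theta$. Define
\[
k(\theta)=-\re\sum_jc_je^{-ij\theta},\qquad U=ke+k'e^\perp,\qquad F=k+k'' .
\]
Then $U'=Fe^\perp$ and $F(\theta+\pi)=-F(\theta)$. The trigonometric polynomial $F$ has no first harmonics, and it is not constant because $N\ge3$. For the dVN equation $F=8\cos3\theta$.

\begin{lemma}\label{l5}
There is a smooth family of diffeomorphisms $\Psi_t:\Sigma_0\to\Sigma_t$, $\Psi_0=\mathrm{id}$, which conjugate the ray flows and preserve $\mu$. The velocity $\mathcal U=\partial_t\pi\Psi_t$, as a function of the current point $(x,\theta)$, obeys
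\begin{equation}\label{vel}
|\mathcal U|\le V_*,\qquad |\mathcal U-U(\theta)|\le C\rho,\qquad \int_{\Sigma_t}\rho^2d\mu\le C ,
\end{equation}
where $\rho=|1-1/n|+|w|+\sum|v_j-c_j|$. The constants do not depend on $t$.
\end{lemma}

\begin{proof}
Let $K=-\re P(\bar q)$ and $H=(|q|^2-u)/2$. Then (\ref{comp}) reads $u_t=-2XK$ on the hypersurface $\Sigma=\{H=0\}$ of the $(x,q,t)$ space. Hence the field $Z_0=\partial_t+K_q\cdot\partial_x-K_x\cdot\partial_q$ is tangent to $\Sigma$. For $\alpha=q\cdot dx-K\,dt$ we have
\[
i_{Z_0}d\alpha=0,\qquad i_Xd\alpha=-dH-(\tfrac12u_t+XK)\,dt ,
\]
and the second form vanishes on $\Sigma$. The field $Z=Z_0-u^{-1}(q\cdot K_q-K)X$ also satisfies $\alpha(Z)=0$ on $\Sigma$. So its flow $\Psi_t$ preserves $\alpha$. Therefore it preserves the contact form $q\cdot dx$, its Reeb field and its volume $\mu$.

The $x$ component of $Z$ is
\[
\mathcal U=\kappa e+\kappa_\theta e^\perp,\qquad \kappa=K/n=-\re\sum_jv_ju^{(j-1)/2}e^{-ij\theta}.
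\]
Now (\ref{vel}) follows from (\ref{bound}) and (\ref{L2}), since $u(1-1/n)^2=(n-1)^2$. The bound on $\mathcal U$ also shows that the flow exists on $[0,T_*)$.
\end{proof}

We take $V_*\ge\max|U|$. From now on the initial index is \emph{short-range}: besides $u_0>0$ and $u_0-1\in H^\infty$, it obeys, for some $\delta>0$,
\begin{equation}\label{decay}
|\nabla u_0|+|\nabla^2u_0|\le C(1+|x|)^{-2-\delta}.
\end{equation}
No such decay is required for $t>0$.

\begin{lemma}\label{l6}
Suppose that $T_*=\infty$. Fix $\theta$, $b\ne0$ and $s_2>0$, and write $e=e(\theta)$. For large $T$ one can choose $\omega_T\in\Sigma_0$ so that the rescaled ray arcs
\[
\sigma_t(s)=T^{-1}\pi\Psi_t\mathcal G_{Ts}\omega_T,\qquad |s|\le s_2,
\]
satisfy, uniformly in $s$ as $T\to\infty$,
\[
\sigma_0(s)\to be^\perp+se,\qquad \sigma_T(s)\to be^\perp+U(\theta)+se .
\]
\end{lemma}

\begin{proof}
Let $\mathcal O\subset\Sigma_0$ consist of the points $(x,\theta')$ with $|x-Tbe^\perp|\le T^{1/2}$ and $|\theta'-\theta|\le T^{-1/2}$. Then $\mu(\mathcal O)\ge cT^{1/2}$. For $\omega\in\mathcal O$ put $\gamma(s,t)=\pi\Psi_t\mathcal G_s\omega$, and let $\vartheta(s,t)$ be the direction of this ray. By Lemma \ref{l5},
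\[
\gamma_s=e(\vartheta)/n,\qquad \gamma_t=\mathcal U .
\]
With the weight $\chi=\exp(-|s|/T)$ and integrals over $s\in\mathbb R$, define
\[
Q=\int\chi\,\rho(\gamma,t)\,ds,\quad D=\int\chi\,(1-\cos(\vartheta-\theta))\,ds,\quad E=\int\chi\,(1-e\cdot\gamma_s)\,ds .
\]
Clearly $|E-D|\le Q$.

The map $\Psi_t\mathcal G_s$ preserves $\mu$. By (\ref{vel}) and the Cauchy-Schwarz inequality, the mean of $Q(t)$ over $\mathcal O$ is at most $CT\mu(\mathcal O)^{-1/2}\le CT^{3/4}$ for every $t$. So we can choose $\omega=\omega_T$ with
\begin{equation}\label{noise}
Q(0)+Q(T)+T^{-1}\int_0^TQ\,dt\le CT^{3/4}.
\end{equation}

The Euclidean curvature of a ray is at most $|\nabla\log n|$. At $t=0$, as long as $|\vartheta-\theta|\le1/10$, the ray obeys $|\gamma|\ge c(T+|s|)$. By (\ref{decay}) its total bending is then $o(1)$. By continuity $\sup_s|\vartheta(s,0)-\theta|\to0$, and so $D(0)=o(T)$.

The function $\vartheta\mapsto e\cdot U(\vartheta)-k(\theta)$ vanishes at $\vartheta=\theta$ and has derivative $-F(\vartheta)\sin(\vartheta-\theta)$. Its modulus is therefore at most $C(1-\cos(\vartheta-\theta))$. Integrating by parts and using $\int\chi'ds=0$, we get
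\[
E'=\int\chi'\,\big(e\cdot\mathcal U-k(\theta)\big)\,ds\le\frac CT(D+Q)\le\frac CT(E+2Q).
\]
Gronwall's lemma and (\ref{noise}) give $E(t)\le o(T)$ uniformly on $[0,T]$. Hence $D(t)\le o(T)+Q(t)$. Since $\int\chi|e(\vartheta)-e|\,ds\le2\sqrt{TD}$, it follows that
\begin{gather}
\int\chi|\gamma_s-e|\,ds=o(T)\quad\text{for }t=0\text{ and }t=T,\label{s1}\\
\int_0^T\!\!\int\chi|\gamma_t-U(\theta)|\,ds\,dt=o(T^2).\label{s2}
\end{gather}
By (\ref{s1}), at both ends of the time interval $\gamma(s,t)=\gamma(0,t)+se+o(T)$ for $|s|\le s_2T$. Also
\[
\frac1{2T}\int\chi\gamma\,ds-\gamma(0,t)=\frac12\int\operatorname{sign}(s)\,\chi\,(\gamma_s-e)\,ds=o(T).
\]
By (\ref{s2}) this weighted mean of $\gamma$ is displaced by $TU(\theta)+o(T)$ between $t=0$ and $t=T$. This proves the lemma.
\end{proof}

\section{Deflected rays and breaking.}
Here the word ray refers to the initial index unless $t$ is indicated. Choose $r_0$ so that, for $|x|\ge r_0$,
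\[
\tfrac12\le u_0\le2,\qquad X^2|x|^2=2u_0+x\cdot\nabla u_0\ge1 .
\]
A ray which is at a distance $r\ge r_0$ from the origin and is not moving inwards then escapes, with $|x|\ge c(r+s)$ after an optical length $s$. By (\ref{decay}) its direction has a limit, from which it differs by $O(r^{-1-\delta})$.

Thus each half of a ray is either bounded or escapes with a limiting direction. We denote by $\theta_\pm$ the limits of $\theta$ as $s\to\pm\infty$. Escape is an open condition and the estimates are locally uniform, so $\theta_\pm$ are continuous where they are defined.

\begin{lemma}\label{l7}
Suppose that $T_*=\infty$. Then every ray escapes in both directions. If $e(\theta_+)\ne e(\theta_-)$ for a ray, then $F(\theta_+)<F(\theta_-)$.
\end{lemma}

\begin{proof}
Fix $\theta$ and write $e^\perp=e^\perp(\theta)$. We consider two kinds of compact sets $\mathcal C\subset\Sigma_0$:

(a) a non-empty compact set invariant under $\mathcal G_s$;

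(b) the arc $\{\mathcal G_s\omega:|s|\le s_1T\}$ of a ray with $\theta_-<\theta<\theta_+\le\theta_-+\pi$.

\noindent Put $A_t=T^{-1}\pi\Psi_t\mathcal C$ for $0\le t\le T$, and let $T\to\infty$. In case (a) the set $A_0$ shrinks to the origin, and we put $s_1=1$. In case (b) it tends to the broken line with the vertices $-s_1e(\theta_-)$, $0$, $s_1e(\theta_+)$, on which $x\cdot e^\perp\ge0$. We take $s_1$ so large that $x\cdot e^\perp>2V_*+2$ at both ends.

Let $0<\eta<1$, and let $\sigma_t$ be the arcs of Lemma \ref{l6} with $b=\pm\eta$ and $s_2=s_1+2V_*+3$. On $[0,T]$ every rescaled point moves by at most $V_*$. So for large $T$ the set $A_t$ stays in the disc $\Delta=\{|x|<s_1+V_*+1\}$, while the ends of $\sigma_t$ stay outside it. In case (b) the ends of $A_t$ never lie on $\sigma_t$, as one sees by comparing the values of $x\cdot e^\perp$.

\emph{Crossings persist.} Both $A_t$ and $\sigma_t$ consist of rescaled rays of $n(\cdot,t)$. If they were tangent at a common point, they would coincide until an end of one lay on the other, which we have excluded. So all intersections are interior and transversal. The set of $t$ for which $A_t$ meets $\sigma_t$ is therefore open as well as closed in $[0,T]$. It is either empty or the whole interval.

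\emph{Lower barrier.} Take $b=-\eta$. Then $A_0$ misses $\sigma_0$, so $A_t$ misses $\sigma_t$ for all $t$. Close $\sigma_t$ by a path outside $\Delta$ which goes round the side $x\cdot e^\perp>0$ and depends continuously on $t$. The winding number of this loop about a moving point of $A_t$ is constant, and it is non-zero at $t=0$. At $t=T$ the arc is $o(1)$-close to a segment of the line $x\cdot e^\perp=k'(\theta)-\eta$ which extends beyond $\Delta$ at both ends. Since $\eta$ is arbitrary,
\begin{equation}\label{lower}
\liminf_{T\to\infty}\,h_T(\theta)\ge k'(\theta),\qquad h_T(\theta)=\min_{x\in A_T}x\cdot e^\perp(\theta).
\end{equation}

In case (a) this holds for every $\theta$. Let $x_\infty$ be a limit point of $T^{-1}\pi\Psi_T\omega$ for some $\omega\in\mathcal C$. Using (\ref{lower}) for $\theta$ and $\theta+\pi$, we get $x_\infty\cdot e^\perp(\theta)=k'(\theta)$ for all $\theta$. Then $F'=k'+k'''=0$, which is false. So case (a) does not occur. A bounded half-ray would have a compact invariant limit set, and the first assertion follows.

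\emph{Upper barrier.} In case (b) take $b=\eta$. The connected set $A_0$ has points on both sides of $\sigma_0$, so it meets $\sigma_0$. Hence $A_T$ meets $\sigma_T$, and $h_T(\theta)\le k'(\theta)+\eta+o(1)$. Together with (\ref{lower}) this gives $h_T(\theta)\to k'(\theta)$.

For small $\varepsilon>0$ apply this to $\theta$ and $\theta\pm\varepsilon$, with a common $s_1$. Since $e^\perp(\theta+\varepsilon)+e^\perp(\theta-\varepsilon)=2\cos\varepsilon\,e^\perp(\theta)$, the minima obey
\[
h_T(\theta+\varepsilon)+h_T(\theta-\varepsilon)\le2\cos\varepsilon\;h_T(\theta).
\]
The limit $k'$ obeys the same inequality. Letting $\varepsilon\to0$, we find $F'=k'+k'''\le0$ on $(\theta_-,\theta_+)$. As $F'$ has finitely many zeros, $F(\theta_+)<F(\theta_-)$.

It remains to treat a ray with $\theta_--\pi<\theta_+<\theta_-$. The reversed ray has the initial direction $\theta_++\pi$ and the final direction $\theta_-+\pi$, and it falls under case (b). So $F(\theta_-+\pi)<F(\theta_++\pi)$, which is again the required inequality.
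\end{proof}

\begin{lemma}\label{l8}
Suppose that $T_*=\infty$. Then $e(\theta_+)=e(\theta_-)$ for every ray.
\end{lemma}

\begin{proof}
For $r\ge r_0$ consider the incoming and the outgoing directions on the circle $|x|=r$. Give them the flux measure $d\nu=n\,|e(\theta)\cdot x/r|\,d\theta\,dl$, where $dl$ is the length element of the circle. Each ray which enters the disc leaves it and does not return. The resulting map from incoming to outgoing directions preserves $\nu$. Hence
\[
I(r):=\int_{\rm in}\big(F(\theta_+)-F(\theta_-)\big)\,d\nu=\int_{\rm out}F(\theta_+)\,d\nu-\int_{\rm in}F(\theta_-)\,d\nu .
\]
On the right we may replace $\theta_\pm$ by the local direction $\theta$, with a total error $O(r^{-\delta})$. Since $F$ has no first harmonics,
\[
I(r)=\oint n\,\frac xr\cdot\Big(\int_0^{2\pi}F(\theta)e(\theta)\,d\theta\Big)dl+O(r^{-\delta})=O(r^{-\delta}).
\]
By Lemma \ref{l7}, $I$ is non-positive and non-increasing. So $I\equiv0$. By continuity $F(\theta_+)=F(\theta_-)$ for all rays, and Lemma \ref{l7} gives the claim.
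\end{proof}

\begin{lemma}\label{l9}
Let $u_0$ be short-range. If all its rays escape in both directions with $e(\theta_+)=e(\theta_-)$, then $u_0\equiv1$.
\end{lemma}

\begin{proof}
The Gaussian curvature $\mathcal K=-\Delta\log u_0/(2u_0)$ is $O(|x|^{-2-\delta})$. So $\int(1+|s|)|\mathcal K|\,ds$ converges along rays, locally uniformly. Every solution of the Jacobi equation $J''+\mathcal KJ=0$ is then $O(1+|s|)$ and has limits $J'(\pm\infty)$. There are unique solutions $j_\pm$ with $j_\pm\to1$ as $s\to\pm\infty$, and they depend continuously on the ray. The Wronskian of $j_\pm$ and $J$ equals $J'(\pm\infty)$.

Consider a family of rays with a parameter $\tau$ and normal Jacobi field $J$. In a conformally flat metric the variation of the direction is
\[
\partial_\tau\theta=J'+O(|\nabla\log n|\,|\partial_\tau x|).
\]
The last term is $O(|s|^{-1-\delta})$, locally uniformly in $\tau$. Therefore $\partial_\tau\theta_\pm=J'(\pm\infty)$. By hypothesis, $J'(+\infty)=J'(-\infty)$ for every $J$. Taking $J=j_-$, we find that the Wronskian of $j_+$ and $j_-$ vanishes. So $j_-=cj_+$ with $c\ne0$.

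The zeros of $j_-$ are simple. Since $j_-=cj_+$, they stay in a bounded interval of $s$ for all nearby rays. So their number is constant on the connected manifold $\Sigma_0$. Take a ray which stays far from the origin, with $s=0$ at its nearest point. Then $j_-$ is close to $1$ for $s\le0$ and $j_+$ is close to $1$ for $s\ge0$, so there are no zeros. Hence $j_->0$ on all rays.

The function $f=j_-'/j_-$ is continuous on $\Sigma_0$ and obeys $f'+f^2+\mathcal K=0$ along rays. Multiply this by $\psi(x)^2$, with $\psi$ compactly supported, and integrate over $\Sigma_0$. Integration by parts and the inequality $2\psi f\psi'\le\frac12\psi^2f^2+2\psi'^2$ give
\[
\frac12\int\psi^2f^2d\mu\le2\pi\int|\nabla\psi|^2dx+\pi\int\psi^2\Delta\log u_0\,dx .
\]
Take logarithmic cut-offs $\psi\uparrow1$, for which $\int|\nabla\psi|^2dx\to0$. By (\ref{decay}), $\Delta\log u_0$ is integrable and has zero integral. So $f=0$ and $\mathcal K=0$. Then $\log u_0$ is harmonic and tends to zero, whence $u_0\equiv1$.
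\end{proof}

Lemmas \ref{l7}, \ref{l8} and \ref{l9} show that $T_*=\infty$ is possible only for $u_0\equiv1$. With Theorem \ref{t1} and Lemma \ref{l1} this gives the main result. Negative $t$ is covered by changing the signs of all $c_j$.

\begin{theorem}\label{t2}
Consider any flow (\ref{flow}) of order $N\ge3$. Let $u_0>0$, $u_0-1\in H^\infty$, let (\ref{decay}) hold, and suppose that $u_0\not\equiv1$. Then the smooth solution exists only up to a finite distance $T_*$. On $[0,T_*)$ all the coefficients $v_j$ are bounded and
\[
n\le\sqrt{1+m}+\sqrt m,\qquad m=\|u_0-1\|_{\mathcal A},
\]
while the gradients blow up in the sense of (\ref{crit}). For the dVN equation
\[
\int_0^{T_*}\|\nabla u\|_\infty\,dt=\infty .
\]
The same holds in the direction of negative $t$.
\end{theorem}

\section{Examples: lenses and stratified media.}
Theorem \ref{t2} covers every positive $u_0\not\equiv1$ with $u_0-1$ in the Schwartz class. Two simple families are
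\[
u_0=1+Ae^{-|z|^2}\quad(A>-1),\qquad u_0=1+A(1-|z|^2)e^{-|z|^2}\quad(-1<A<e^2).
\]
The first is a converging lens for $A>0$ and a diverging one for $A<0$. In the second the perturbation changes sign, and the invariant $\int w\,dx$ is zero. In both cases the Fourier transform of $w$ has constant sign, so $m=|A|$. For each $A\ne0$ and each nonlinear flow these indices break at a finite distance, and until then $n\le\sqrt{1+|A|}+\sqrt{|A|}$.

The theorem also shows that the hierarchy has no non-trivial short-range solutions which are stationary, travelling or periodic in $t$. A real solution built by $\bar\partial$-dressing, or by any other method, which is short-range and non-constant on one plane cannot stay in the class of Lemma \ref{l1} on either half-axis.

Nonlinearity and localization are both needed. The flows with $N=1$ are translations. Every stratified index $u=u(x_2)$, with $v_1=3(u-1)$, is a stationary solution of the dVN equation.

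We have not estimated $T_*$, described the local form of the singularity, or excluded that $\inf n\to0$ as $t\to T_*$. We also do not know whether the condition (\ref{decay}) can be dropped from Theorem \ref{t2}.

\end{document}
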